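\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\ox}{\otimes}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[lema]{}
\newtheorem{remark}[lema]{Remark}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title[Degeneracy schemes and foliations via Koszul complexes]
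{On degeneracy schemes and singular schemes of holomorphic foliations via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Araujo and Corr\^ea showed that a sufficiently negative locally free distribution $\F$ on $\PP^n$ is determined by its singular scheme, when that scheme has the expected dimension. We give a short proof that needs neither Manivel's vanishing theorems nor Bott's formulae, and has no case analysis. It only requires $\F^*$ to be ample, a hypothesis that cannot be weakened to nefness. On the way we prove their general criterion for maps of vector bundles, without quoting the exactness of the Eagon--Northcott complex.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to a question studied by Araujo and Corr\^ea in \cite{AC}:
\begin{center}
{\it Which distributions on $\PP^n$ can be recovered from their singular schemes?}
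\end{center}
A distribution $\F\subset T_{\PP^n}$ of rank $k$ is encoded by a section $\omega_{\F}$ of $\bw{k}T_{\PP^n}\ox\det(\F)^*$, whose zero scheme is the singular scheme $\Sing(\F)$. One wants to show that the only sections vanishing on this scheme are the constant multiples of $\omega_{\F}$. The starting point in \cite{AC} is the following criterion, valid over any algebraically closed field.

\begin{teo}[{\cite[Theorem 1.1]{AC}}]\label{thm:maps}
Let $\varphi:\E\to\G$ be a generically surjective map of vector bundles of ranks $e$ and $g$ on a smooth projective variety $X$. Let $\omega_\varphi$ be the section of $\bw{g}\E^*\ox\det(\G)$ given by $\wedge^g\varphi$. Assume that its zero scheme $Z$ has pure codimension $e-g+1$, and that
$$
H^i\big(X,\ \bw{g}\E^*\ox\bw{g+i}\E\ox(S_i\G)^*\big)=0\qquad\text{for }1\le i\le e-g.
$$
Then every section of $\bw{g}\E^*\ox\det(\G)$ vanishing on $Z$ equals $\alpha\circ\omega_\varphi$ for some $\alpha\in\End(\bw{g}\E^*)$.
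\end{teo}

Here $S_i$ is the $i$-th symmetric power. The factor $(S_i\G)^*$ is written $S_i(\G^*)$ in \cite{AC}. The two agree in characteristic $0$ or greater than $e-g$. In the remaining characteristics $(S_i\G)^*$ is the one that occurs in the resolution used there (see \cite[A2.6]{Eis}), and we read the statement accordingly.

Foliations by curves on $\PP^n$ of degree at least $2$ with isolated singularities are determined by their singular schemes. This is due to G\'omez-Mont and Kempf \cite{GK} when the scheme is reduced, and to Campillo and Olivares \cite{CO1,CO2} in general. Giraldo and Pan-Collantes \cite{GP} used linear syzygies to treat rank $2$ foliations on $\PP^3$ that are sums of negative line bundles. For arbitrary rank $k\le n-1$, Araujo and Corr\^ea \cite[Theorems 1.2 and 4.3]{AC} obtained the conclusion of Theorem~\ref{thm:main} below when $\Sing(\F)$ has pure dimension $k-1$ and either
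\begin{enumerate}
\item $\F$ is a vector bundle with $\F^*(k-n)$ ample, or
\item $\F$ is a sum of line bundles with $\F^*(k-n+1)$ ample.
\end{enumerate}
Later work covers other classes, such as complete intersection foliations by curves \cite{CJV} and codimension one distributions with isolated singularities \cite{CJM}. We know of no other proof in arbitrary rank.

Each of (1) and (2) implies that $\F^*$ is ample, so the following statement contains the theorem of Araujo and Corr\^ea.

\begin{teo}\label{thm:main}
Let $\F\subset T_{\PP^n}$ be a locally free holomorphic distribution of rank $k$ such that $\F^*$ is ample and $\Sing(\F)$ has pure dimension $k-1$. Then every section of $\bw{k}T_{\PP^n}\ox\det(\F)^*$ vanishing on $\Sing(\F)$ is a constant multiple of $\omega_{\F}$. In particular, $\F$ is the only distribution of its rank and degree whose singular scheme contains $\Sing(\F)$.
\end{teo}

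We keep from \cite{AC} the idea of applying Theorem~\ref{thm:maps} to $\Omega^1_{\PP^n}\to\F^*$. Most of the work then lies in the vanishing hypothesis. In \cite{AC} it is checked in three cases, using two theorems from Manivel's study of varieties with uniformly nef tangent bundle \cite{Man}, together with Bott's formulae. A further cohomology computation determines $\End(\bw{k}T_{\PP^n})$.

The main simplification is to remove the factor $\bw{k}T_{\PP^n}\ox\Omega^{k+i}_{\PP^n}$ before using any positivity. This factor is a product of two truncated Koszul complexes, and the twists in the product depend only on the cohomological degree (Proposition~\ref{prop:koszul}). What remains to be shown is
$$
H^p\big(\PP^n,(S_i\F)(-p)\big)=0\qquad\text{for } i\ge 1\text{ and }0\le p\le n-k.
$$
For a sum of negative line bundles this is immediate, so case (2) needs no vanishing theorem at all. In general it follows in a few lines from the Akizuki--Nakano theorem. The endomorphism $\alpha$ is then handled by restricting it to lines.

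For Theorem~\ref{thm:maps} itself the gain is more modest. We use the same complex as \cite{AC}, but the lifting argument that proves the theorem also proves the exactness of the complex. So no result on determinantal ideals has to be quoted.

The next example shows, in every rank, that ``ample'' cannot be replaced by ``nef''. For $k=n-1$ it is among the logarithmic examples of \cite{GP,AC}.

\begin{exe}
Let $1\le k\le n-1$, and let $W\subset\CC^{n+1}$ be a general subspace of dimension $k+1$ containing $(1,\dots,1)$. All its Pl\"ucker coordinates are nonzero, as a Vandermonde matrix shows. The vector fields $\sum_i w_ix_i\,\partial/\partial x_i$, with $w\in W$, span a foliation $\F_W\cong\cO_{\PP^n}^{\oplus k}$. Its singular scheme is cut out by the squarefree monomials of degree $k+1$. This scheme has pure dimension $k-1$ and does not depend on $W$, whereas the fibre of $\F_W$ at $(1:\dots:1)$ determines $W$.
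\end{exe}

Section~\ref{sec:maps} proves Theorem~\ref{thm:maps}. Section~\ref{sec:dist} contains the definitions concerning distributions and the argument with lines. Section~\ref{sec:recover} proves Theorem~\ref{thm:main}.

\medskip

\noindent{\bf Notation.}
On $\PP^n$ we write $T$, $\Omega^b$ and $\cO(a)$ without subscripts. The symbol $\cO(a)^{\oplus}$ stands for a finite direct sum of copies of $\cO(a)$. A bounded complex of sheaves \emph{represents} a sheaf $\B$ if its cohomology sheaf in degree $0$ is $\B$ and all the others vanish. Cohomology groups of negative degree are zero.

\section{Maps of vector bundles and their degeneracy schemes}\label{sec:maps}

Throughout this section the ground field is algebraically closed, of any characteristic. All our cohomological arguments use the following standard fact.

\begin{lema}\label{lem:chase}
Consider sheaves on a variety $Y$.
\begin{enumerate}
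\item[(a)] If $\K^\bullet$ represents $\B$ and $H^{q-u}(Y,\K^u)=0$ for all $u$, then $H^q(Y,\B)=0$.
\item[(b)] If $0\to\B_s\to\dots\to\B_0\to\B\to0$ is exact and $H^i(Y,\B_i)=0$ for $1\le i\le s$, then every global section of $\B$ lifts to $\B_0$.
\end{enumerate}
\end{lema}

\begin{proof}
Part (a) follows from the spectral sequence $E_1^{u,p}=H^p(Y,\K^u)\Rightarrow H^{u+p}(Y,\B)$. For (b), apply (a) with $q=1$ to the kernel of $\B_0\to\B$. This kernel is represented by $\B_s\to\dots\to\B_1$, with $\B_i$ in degree $1-i$.
\end{proof}

\begin{say}[The Eagon--Northcott complex]\label{EN}
We recall the usual construction (see \cite{EN} and \cite[A2.6]{Eis}). Let $\varphi:\E\to\G$ be a map of vector bundles of ranks $e\ge g$ on a smooth variety $X$, and put $r=e-g$. The \emph{degeneracy scheme} $Z$ is the zero scheme of $\wedge^g\varphi$. Thus the image of $\wedge^g\varphi:\bw{g}\E\to\det(\G)$ is $\cI_Z\ox\det(\G)$.

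In a local frame $y_1,\dots,y_g$ of $\G$, write $\varphi=\sum_j\varphi_j\ox y_j$ with $\varphi_j\in\E^*$. As a section of the algebra $\bw{\bullet}\E^*\ox S_\bullet\G$, it has square zero and annihilates $\varphi_1\wedge\dots\wedge\varphi_g$. Multiplication by $\varphi$ therefore gives a complex
\begin{equation}\label{eq:strand}
0\to\det(\G^*)\xrightarrow{\wedge^g\varphi^*}\bw{g}\E^*\xrightarrow{\varphi}\bw{g+1}\E^*\ox\G\xrightarrow{\varphi}\cdots\xrightarrow{\varphi}\bw{e}\E^*\ox S_r\G\to0.
\end{equation}
Dualize it, and replace the last term by the image of the last map. With $\sC_i=\bw{g+i}\E\ox(S_i\G)^*$, we obtain a complex
\begin{equation}\label{eq:EN}
0\to\sC_r\to\dots\to\sC_1\to\sC_0\to\cI_Z\ox\det(\G)\to0.
\end{equation}
\end{say}

The next lemma is due to Eagon and Northcott. Checking exactness off $Z$ and concluding by depth is the idea behind the acyclicity lemma of Peskine and Szpiro \cite{PS}.

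\begin{lema}\label{lem:exact}
If $Z$ is empty or has codimension $r+1$, then \eqref{eq:EN} is exact.
\end{lema}

\begin{proof}
Near a point outside $Z$, complete $\varphi_1,\dots,\varphi_g$ to a frame of $\E^*$, and let $\N$ be the span of the added elements. The complex $(\bw{\bullet}\E^*\ox S_\bullet\G,\varphi)$ is the tensor product of $\bw{\bullet}\N$ with the Koszul complex of the variables in $\cO_X[y_1,\dots,y_g]$. Its cohomology is thus $\varphi_1\wedge\dots\wedge\varphi_g\wedge\bw{\bullet}\N$, in degree $0$ in the $y_j$. The part of this lying in the direct summand $\bigoplus_{i\ge0}\bw{g+i}\E^*\ox S_i\G$ is spanned by $\varphi_1\wedge\dots\wedge\varphi_g$. So \eqref{eq:strand} is an exact sequence of vector bundles off $Z$, and hence so is \eqref{eq:EN}.

In particular the map leaving $\sC_r$ is injective, since it is so on a dense open set. It remains to check exactness at $\sC_j$ for $0\le j<r$, so we may assume $r\ge1$. Let $V\subset X$ be an affine open set, and put $U=V\setminus Z$. Since $X$ is smooth, a vector bundle $\B$ has depth at least $r+1$ along $Z$. Hence $H^i_{Z\cap V}(V,\B)=0$ for $i\le r$, which gives
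\begin{equation}\label{eq:depth}
H^0(U,\B)=H^0(V,\B),\qquad H^i(U,\B)=0\quad\text{for }1\le i\le r-1
\end{equation}
(see \cite[Exercises III.2.3, III.3.3 and III.3.4]{Har}).

Let $z\in H^0(V,\sC_j)$ be a cycle. On $U$, the sheaf of cycles in $\sC_j$ has the resolution $\sC_r\to\dots\to\sC_{j+1}$, of length at most $r-1$. By \eqref{eq:depth} and Lemma~\ref{lem:chase}(b), $z|_U$ is the boundary of some $w\in H^0(U,\sC_{j+1})$. By \eqref{eq:depth} again, $w$ extends to $V$ and its boundary is $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Tensor the exact sequence \eqref{eq:EN} with $\bw{g}\E^*$ and apply Lemma~\ref{lem:chase}(b). It shows that the map
$$
\End(\bw{g}\E^*)=H^0(X,\bw{g}\E^*\ox\sC_0)\longrightarrow H^0\big(X,\bw{g}\E^*\ox\cI_Z\ox\det(\G)\big),
$$
which sends $\alpha$ to $\alpha\circ\omega_\varphi$, is surjective.
\end{proof}

\section{Distributions, Pfaff fields and lines}\label{sec:dist}

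From here on we work over $\CC$, and $1\le k\le n-1$.

\begin{defi}
A \emph{distribution} of rank $k$ on $\PP^n$ is a coherent subsheaf $\F\subset T$ of rank $k$ with $T/\F$ torsion free. It is a \emph{foliation} if it is closed under the Lie bracket. We put $\det(\F)=(\bw{k}\F)^{**}$. Two distributions of the same rank have the same \emph{degree} when their determinants are isomorphic.

A \emph{Pfaff field} of rank $k$ is a nonzero section of $\bw{k}T\ox\sL$ for some line bundle $\sL$. The inclusion $\F\subset T$ induces a Pfaff field $\omega_{\F}$ with $\sL=\det(\F)^*$, and $\Sing(\F)$ is its zero scheme. If $\F$ is locally free and $\varphi:\Omega^1\to\F^*$ is dual to the inclusion, then $\omega_{\F}=\omega_\varphi$.
\end{defi}

\begin{remark}\label{rem:recover}
Two distributions of rank $k$ with proportional Pfaff fields are equal. Indeed, on a dense open set they are subbundles with the same Pl\"ucker coordinates. So each has torsion image, hence zero image, in the quotient of $T$ by the other.
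\end{remark}

The next lemma takes the place of \cite[Lemma 4.8]{AC}. It uses the familiar method of restricting a bundle to lines (see \cite{OSS}).

\begin{lema}\label{lem:lines}
Let $\alpha\in\End(\bw{k}T)$, and let $v_1,\dots,v_k$ be independent tangent vectors at a point $x\in\PP^n$. Then $\xi=v_1\wedge\dots\wedge v_k$ is an eigenvector of $\alpha(x)$.
\end{lema}

\begin{proof}
Let $\ell$ be the line through $x$ tangent to $v_j$. We have $T|_\ell= T_\ell\oplus\cO_\ell(1)^{\oplus}$ with $T_\ell\cong\cO_\ell(2)$. Therefore
$$
\bw{k}T|_\ell=\cO_\ell(k+1)^{\oplus}\oplus\cO_\ell(k)^{\oplus},
$$
and the fibre at $x$ of the first summand consists of the $k$-vectors divisible by $v_j$. This summand is preserved by $\alpha$, since there is no nonzero map $\cO_\ell(k+1)\to\cO_\ell(k)$. So $\alpha(x)\xi$ is divisible by each of $v_1,\dots,v_k$, and is thus a multiple of $\xi$.
\end{proof}

\section{Determining distributions on $\PP^n$ by their singular schemes}\label{sec:recover}

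We first remove the tangent and cotangent bundles from the vanishing required by Theorem~\ref{thm:maps}. The bookkeeping is the one familiar from Castelnuovo--Mumford regularity.

\begin{prop}\label{prop:koszul}
Let $\M$ be a vector bundle on $\PP^n$ with $H^p(\PP^n,\M(-p))=0$ for $0\le p\le n-k$. Then
$$
H^i\big(\PP^n,\ \bw{k}T\ox\Omega^{k+i}\ox\M\big)=0\qquad\text{for }0\le i\le n-k.
$$
\end{prop}

\begin{proof}
The exterior powers of the Euler sequence are the exact sequences $0\to\Omega^{b+1}\to\cO(-b-1)^{\oplus}\to\Omega^b\to0$. They splice to give the Koszul resolutions
$$
0\to\cO(-n-1)\to\dots\to\cO(-b-2)^{\oplus}\to\cO(-b-1)^{\oplus}\to\Omega^b\to0.
$$
Take this resolution for $b=k+i$, and its dual for $b=k$. Then:
\begin{itemize}
\item $\Omega^{k+i}$ is represented by a complex with $\cO(-k-i-1-s)^{\oplus}$ in degree $-s$, for $0\le s\le n-k-i$;
\item $\bw{k}T$ is represented by a complex with $\cO(k+1+t)^{\oplus}$ in degree $t$, for $0\le t\le n-k$.
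\end{itemize}
Both resolutions are locally split. So the tensor product of the two complexes with $\M$ represents $\bw{k}T\ox\Omega^{k+i}\ox\M$. Its term of degree $u=t-s$ is a sum of copies of $\M(-p)$, where $p=i-u\le i+s\le n-k$. By hypothesis this term has no $H^{i-u}$, and Lemma~\ref{lem:chase}(a) applies.
\end{proof}

\begin{say}[The Akizuki--Nakano theorem \cite{AN}]\label{AN}
If $\sL$ is an ample line bundle on a smooth complex projective variety $P$, then $H^b(P,\Omega^a_P\ox\sL^{-1})=0$ whenever $a+b<\dim P$.
\end{say}

The following lemma is obvious when $\G$ is a sum of line bundles, because a negative line bundle on $\PP^n$ has no cohomology in degree less than $n$. We claim no novelty for the general statement. For $m\ge1$ it is Serre dual to a special case of the theorem of Manivel quoted in \cite[Proposition 4.4]{AC}, and the passage to $\PP(\G)$ goes back to Le Potier \cite{LeP}. We give a direct proof, which reuses the complex \eqref{eq:EN}.

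\begin{lema}\label{lem:ample}
Let $\G$ be an ample vector bundle of rank $k$ on $\PP^n$. Then
$$
H^p\big(\PP^n,(S_j\G)^*(-m)\big)=0\qquad\text{for } j\ge1,\ m\ge0\text{ and }p\le n-k.
$$
\end{lema}

\begin{proof}
Let $\pi:P=\PP(\G)\to\PP^n$ be the bundle of rank one quotients of $\G$, so that $\dim P=n+k-1$. Let $K_P$ be its canonical bundle, and put $K_\pi=K_P\ox\pi^*\det(T)$. The line bundle $\sL_c=\cO_P(j)\ox\pi^*\cO(c)$ is ample for every $c\ge0$.

The only nonzero direct image of $K_\pi\ox\sL_m^{-1}$ is
$$
R^{k-1}\pi_*(K_\pi\ox\sL_m^{-1})=(S_j\G)^*(-m)
$$
(see \cite[Exercise III.8.4]{Har}). So the group in the statement is $H^q(P,K_\pi\ox\sL_m^{-1})$, where $q=p+k-1<n$.

Apply Lemma~\ref{lem:exact} to the surjection $d\pi:T_P\to\pi^*T$, whose degeneracy scheme is empty, and tensor with $K_P\ox\sL_m^{-1}$. Since $\bw{n+i}T_P\ox K_P\cong\Omega_P^{k-1-i}$, we get a left resolution of $K_\pi\ox\sL_m^{-1}$ with terms
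$$
\B_i=\Omega_P^{k-1-i}\ox\sL_m^{-1}\ox\pi^*(S_iT)^*,\qquad 0\le i\le k-1.
$$
By Lemma~\ref{lem:chase}(a), it suffices to show that $H^{q+i}(P,\B_i)=0$ for each $i$. Note that $(q+i)+(k-1-i)<\dim P$. For $i=0$ the vanishing is thus given by \ref{AN}. For $i\ge1$, the dual of the $i$-th symmetric power of the Euler sequence is
$$
0\to(S_iT)^*\to\cO(-i)^{\oplus}\to\cO(1-i)^{\oplus}\to0.
$$
It places $H^{q+i}(P,\B_i)$ in an exact sequence between sums of copies of
$$
H^{q+i-1}\big(P,\Omega_P^{k-1-i}\ox\sL_{m+i-1}^{-1}\big)
\quad\text{and}\quad
H^{q+i}\big(P,\Omega_P^{k-1-i}\ox\sL_{m+i}^{-1}\big).
$$
Both groups vanish by \ref{AN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\G=\F^*$. The scheme $Z=\Sing(\F)$ is the degeneracy scheme of $\Omega^1\to\G$, and it has pure codimension $n-k+1$. By Lemma~\ref{lem:ample}, we may apply Proposition~\ref{prop:koszul} to $\M=(S_i\G)^*$ for $1\le i\le n-k$. This gives the vanishing hypothesis of Theorem~\ref{thm:maps}.

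Let $\omega$ be a section of $\bw{k}T\ox\det(\G)$ vanishing on $Z$. By Theorem~\ref{thm:maps}, $\omega=\alpha\circ\omega_{\F}$ for some $\alpha\in\End(\bw{k}T)$. At each point outside $Z$, the value of $\omega_{\F}$ is nonzero and decomposable. So Lemma~\ref{lem:lines} gives $\omega=f\,\omega_{\F}$ for a regular function $f$ on $\PP^n\setminus Z$. As $Z$ has codimension at least $2$, the function $f$ is constant.

Finally, let $\F'$ be a distribution of the same rank and degree as $\F$, not necessarily locally free, with $Z\subset\Sing(\F')$. Taking $\omega=\omega_{\F'}$ and using Remark~\ref{rem:recover}, we get $\F'=\F$.
\end{proof}

\begin{remark}
Characteristic zero was used only through \ref{AN}. So when $\F$ is a sum of negative line bundles, Theorem~\ref{thm:main} holds over every algebraically closed field.
\end{remark}

\end{document}
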